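\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title[The chord index and finite type invariants]{The chord index and finite type invariants, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of Cheng's theorem that the signed number of $n$-tuples of crossings with prescribed distinct nonzero indices is a finite type invariant of virtual knots of degree exactly $n$. One formula gives both bounds for the degree. It shows that the $n$-th derivative of the invariant counts certain permutations, so no case analysis is needed. The invariance of the indexed Jones polynomial and of the indexed knot quandle is also discussed.
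\end{abstract}
\maketitle

\section{Introduction}
This note is about the chord index in virtual knot theory. Virtual knots were introduced by Kauffman \cite{Kau1999}. Every real crossing of a virtual knot diagram carries an integer, its index, and the signed number $a_x$ of crossings with a given index $x\neq0$ is a virtual knot invariant \cite{CG2013,Dye2013,Kau2013,ST2014}. Dye \cite{Dye2013} showed that $a_x$ is a finite type invariant of degree one. In \cite[Theorem 3.7]{Che2016} Cheng extended this to all degrees: for nonzero integers $x_1>\cdots>x_n$, the signed number $a_{(x_1,\dots,x_n)}$ of $n$-tuples of crossings with these indices is a finite type invariant of degree exactly $n$. Our main aim is a simpler proof of this theorem.

The proof in \cite{Che2016}, which is the only one we know of, has three parts. It checks the Reidemeister moves on $n$-tuples, and then bounds the degree from above by a repeated cancellation. The longest part bounds the degree from below. It evaluates the $n$-th derivative on one particular diagram, in four cases according to which of $\pm1$ occur among the $x_i$, with extra care for pairs $x_i=-x_j$. Afterwards Cheng remarks that $a_{(x_1,\dots,x_n)}=a_{x_1}\cdots a_{x_n}$.

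We take this remark as the starting point. It is standard that a product of $n$ invariants of degree one has degree at most $n$, see \cite{CDM2012}. The additional observation is that all terms of the $n$-th derivative of this particular product have the same sign. On every diagram with $n$ singular crossings the derivative equals the number of permutations satisfying a simple condition, and the lower bound amounts to exhibiting the identity permutation.

Section 2 proves the facts about the index that we need, so nothing is assumed from \cite{Che2016}. These facts are known. We derive them from the description of the index as an intersection number, which goes back to Turaev \cite{Tur2004}, see also \cite{BCG2019,CGX2022}. Section 3 contains the proof of the main theorem.

The last section is not needed for that proof. It uses Section 2 to reduce two other invariance theorems of \cite{Che2016}, for the indexed Jones polynomial and the indexed knot quandle, to their unindexed versions.

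\section{Virtual knot theory and chord index}
\subsection{Virtual knots and Gauss diagrams}
A \emph{virtual knot diagram} $K$ is a generic oriented closed curve in the plane, each double point of which is either a real crossing or a virtual crossing. Its \emph{Gauss diagram} is an anticlockwise circle parametrizing $K$, with one chord for each real crossing $c$. The chord, also denoted by $c$, points from the overcrossing to the undercrossing and is marked with the writhe $w(c)=\pm1$. Every Gauss diagram comes from a virtual knot diagram: draw the real crossings apart from each other, join them in the prescribed order, and make all new double points virtual.

\emph{Virtual knots} are diagrams modulo the classical Reidemeister moves $\Omega_1,\Omega_2,\Omega_3$ and the moves involving virtual crossings. The latter do not change the Gauss diagram.

\subsection{Chord index}
The \emph{index} of a chord $c$ is
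\[
\Ind(c)=\sum_{d\text{ crosses }c\text{ from left to right}}w(d)\;-\sum_{d\text{ crosses }c\text{ from right to left}}w(d).
\]

Regard $K$ as lying on $S^2$ and remove each virtual crossing by attaching a small handle. Then $K$ becomes a closed curve on a closed oriented surface $\Sigma$. Smoothing a real crossing $c$ along the orientation splits $K$ into two loops. Let $K_c$ be the one running from the overcrossing to the undercrossing, and let $\overline K_c$ be the other. In the Gauss diagram, $K_c$ is the arc to the right of $c$.

The two loops meet exactly at the crossings $d$ whose chords cross $c$. The local intersection number of $\overline K_c$ with $K_c$ at $d$ is $w(d)$ if $\overline K_c$ is the upper strand, that is, if $d$ crosses $c$ from left to right. Otherwise it is $-w(d)$. Since the intersection form on $H_1(\Sigma)$ is alternating,
\begin{equation}\label{eq:ind}
\Ind(c)=[\overline K_c]\cdot[K_c]=[K]\cdot[K_c].
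\end{equation}

\begin{lemma}\label{lem:switch}
Switching a crossing $c$ negates $w(c)$ and $\Ind(c)$, and changes no other writhe or index.
\end{lemma}
\begin{proof}
The claim about writhes is clear. The switch exchanges $K_c$ with $\overline K_c$ and leaves the loops of the other crossings as they were. Now apply \eqref{eq:ind}.
\end{proof}

\begin{lemma}\label{lem:move}
Let $K$ and $K'$ differ by one of $\Omega_1,\Omega_2,\Omega_3$, performed in a disk $B$. Each crossing outside $B$ has the same index in both diagrams. Moreover, the strands $\alpha$ in $B$ can be given integers $h(\alpha)$, the same for both diagrams, such that
\[
\Ind(c)=h(\beta)-h(\alpha)
\]
whenever $\alpha$ passes over $\beta$ at a crossing $c$ in $B$.
\end{lemma}
\begin{proof}
Both diagrams lie on the same surface $\Sigma\supset B$, and cycles which agree outside a disk are homologous. With \eqref{eq:ind}, this gives the first claim.

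Number the strands $\alpha_1,\dots,\alpha_r$ along the knot. Let $\gamma_s$ be the homology class of the arc outside $B$ which follows $\alpha_s$, closed up inside $B$. Put $g_s=\gamma_1+\cdots+\gamma_{s-1}$ and $h(\alpha_s)=[K]\cdot g_s$. If $\alpha_s$ passes over $\alpha_t$ at $c$, in either diagram, then the loop of $c$ has class $g_t-g_s$ or $g_t-g_s+[K]$. Since $[K']=[K]$ and $[K]\cdot[K]=0$, the second claim follows from \eqref{eq:ind}.
\end{proof}

\section{Finite type invariants of virtual knots}
\subsection{Finite type invariants}
Let $K$ be a virtual knot diagram with $m$ singular crossings $c_1,\dots,c_m$. For $\sigma\in\{0,1\}^m$, let $K_\sigma$ be the diagram in which $c_j$ is made positive if $\sigma_j=0$ and negative if $\sigma_j=1$. We write $K_0$ for $K_{(0,\dots,0)}$. The \emph{$m$-th derivative} of a virtual knot invariant $f$ is
\[
f^{(m)}(K)=\sum_{\sigma\in\{0,1\}^m}(-1)^{\sigma_1+\cdots+\sigma_m}f(K_\sigma).
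\]
Following \cite{Kau1999}, $f$ is a \emph{finite type invariant of degree $n$} if $f^{(n+1)}$ is identically zero and $f^{(n)}$ is not.

\subsection{Writhe polynomial}
The coefficients of the writhe polynomial of a diagram $K$ are the integers
\[
a_x(K)=\sum_{\Ind(c)=x}w(c)\qquad(x\neq0).
\]

\begin{proposition}[\cite{CG2013,Dye2013,Kau2013,ST2014}]\label{prop:writhe}
Each $a_x$ is a virtual knot invariant.
\end{proposition}
\begin{proof}
As $a_x$ depends only on the Gauss diagram, it suffices to consider $\Omega_1,\Omega_2,\Omega_3$, and we apply Lemma \ref{lem:move}. The crossing of $\Omega_1$ has $\alpha=\beta$, hence index zero. The two crossings of $\Omega_2$ have the same pair $(\alpha,\beta)$ and opposite writhes, so they cancel. Each crossing of $\Omega_3$ keeps its pair $(\alpha,\beta)$ and its writhe.
\end{proof}

\subsection{Finite type invariants of higher degrees}
For $n\geq1$ and nonzero integers $x_1>\cdots>x_n$, define
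\[
a_{(x_1,\dots,x_n)}(K)=\sum w(d_1)\cdots w(d_n),
\]
where the sum is over all $n$-tuples $(d_1,\dots,d_n)$ of real crossings with $\Ind(d_i)=x_i$.

\begin{theorem}[{\cite[Theorem 3.7]{Che2016}}]\label{thm:main}
The integer $a_{(x_1,\dots,x_n)}(K)$ is a virtual knot invariant, and it is of finite type of degree $n$.
\end{theorem}
\begin{proof}
Write $f=a_{(x_1,\dots,x_n)}$. Crossings with different indices are different, so the $d_i$ can be chosen independently and $f=a_{x_1}\cdots a_{x_n}$. Hence $f$ is an invariant by Proposition \ref{prop:writhe}.

Let $K$ have singular crossings $c_1,\dots,c_m$, and let $k_j$ be the index of $c_j$ in $K_0$. By Lemma \ref{lem:switch}, the only effect of changing $\sigma_j$ from $0$ to $1$ is to replace a positive crossing of index $k_j$ by a negative crossing of index $-k_j$. For $x\neq0$, this lowers $a_x$ by one if $|k_j|=|x|$ and preserves it otherwise. Therefore
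\begin{equation}\label{eq:cube}
f(K_\sigma)=\prod_{i=1}^n\Bigl(a_{x_i}(K_0)-\sum_{j:\,|k_j|=|x_i|}\sigma_j\Bigr).
\end{equation}

Expand the product. The alternating sum over $\{0,1\}^m$ of a monomial in $\sigma_1,\dots,\sigma_m$ is $0$ if some variable is absent, and $(-1)^m$ otherwise. There are only $n$ factors, so for $m=n+1$ every term misses a variable and $f^{(n+1)}(K)=0$. For $m=n$, a term survives exactly when it takes a different variable from each factor. Such a term equals $(-1)^n\sigma_1\cdots\sigma_n$ and contributes $+1$. Thus
\begin{equation}\label{eq:count}
f^{(n)}(K)=\#\bigl\{\pi\in S_n:\ |k_{\pi(i)}|=|x_i|\text{ for all }i\bigr\}.
\end{equation}

It remains to find $K$ with $k_j=|x_j|$ for all $j$, since then the identity permutation is counted. Draw $n$ positive chords $c_1,\dots,c_n$ which cut off pairwise disjoint arcs of the circle on their right. For each $j$, add $|x_j|$ positive chords which start outside all these arcs and end in the arc of $c_j$. Then $\Ind(c_j)=|x_j|$. Realize this Gauss diagram by a virtual knot diagram and make $c_1,\dots,c_n$ singular.
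\end{proof}

\begin{example}
Take $(x_1,x_2)=(1,-1)$, which falls under the last of the four cases in \cite{Che2016}. If $|k_1|=|k_2|=1$, then \eqref{eq:cube} reads $(p-\sigma_1-\sigma_2)(q-\sigma_1-\sigma_2)$, where $p=a_1(K_0)$ and $q=a_{-1}(K_0)$. The second derivative is
\[
pq-2(p-1)(q-1)+(p-2)(q-2)=2,
\]
whatever the other crossings are.
\end{example}

\begin{remark}
Formula \eqref{eq:count} determines $f^{(n)}$ completely. Its value is $2^e$ if the $|k_j|$ are a rearrangement of the $|x_i|$, where $e$ is the number of pairs $i<j$ with $x_i=-x_j$, and it is $0$ otherwise. Also, the distinctness of the $x_i$ was used only to write $f$ as a product. So $a_{x_1}\cdots a_{x_n}$ has degree exactly $n$ for any nonzero integers $x_1,\dots,x_n$, repeated or not.
\end{remark}

\section{Indexed Jones polynomial and indexed quandle}
\subsection{Indexed Jones polynomial}
Fix $r\geq0$. Smooth the crossings of $K$ with index in $r\Z$ by the rules of the Kauffman bracket, and leave the others alone. The \emph{indexed Jones polynomial} of \cite{Che2016} is
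\[
V_K^r=(-A^3)^{-w(K)}\sum_S A^{\#_0-\#_1}(-A^2-A^{-2})^{|S|-1},\qquad A=t^{-1/4}.
\]
Here $w(K)$ is the total writhe, $S$ runs over the resulting states, $|S|$ is the number of components of $S$, and $\#_0,\#_1$ count the smoothings of the two kinds. For $r=1$ this is the Jones polynomial $V_K$, which is a virtual knot invariant \cite{Kau1999}.

Let $K^{(r)}$ be obtained from $K$ by making virtual every crossing whose index is not in $r\Z$. This is the known $r$-covering of $K$, see \cite{Tur2004,NNS2018}. We use the fact that diagrams with the same Gauss diagram represent the same virtual knot \cite{GPV2000}.

\begin{theorem}[{\cite[Theorem 4.1]{Che2016}}]
$V_K^r$ is a virtual knot invariant.
\end{theorem}
\begin{proof}
Making a crossing virtual does not change the number of components of a state, so
\[
V_K^r=(-A^3)^{-\sum_{x\notin r\Z}a_x(K)}\,V_{K^{(r)}}.
\]
By Proposition \ref{prop:writhe}, it is enough to see that the virtual knot $K^{(r)}$ is unchanged by a classical move on $K$. By Lemma \ref{lem:move}, a crossing in $B$ stays real exactly when its strands have congruent values of $h$ modulo $r$. If all the strands are congruent, then $K^{(r)}$ undergoes the same move. If not, then no crossing of $\Omega_2$, or at most one crossing of $\Omega_3$, stays real, and the Gauss diagram of $K^{(r)}$ does not change.
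\end{proof}

\subsection{Indexed quandle}
An \emph{indexed quandle} \cite{Che2016} is a set $X$ with operations $*_i$ $(i\in\Z)$ such that each map $a\mapsto a*_ib$ is bijective and
\[
a*_0a=a,\qquad (a*_ib)*_jc=(a*_jc)*_i(b*_{j-i}c).
\]
The \emph{indexed knot quandle} $IndQ_K$ is generated by the arcs of $K$. At each real crossing $c$ one imposes the usual quandle relation, with $*_{\Ind(c)}$ as the operation.

We use the basic property of ordinary quandles \cite{Joy1982}: when two tangles in a disk differ by a Reidemeister move, each coloring of one corresponds to a unique coloring of the other with the same boundary colors. Passing to a product quandle, as we do below, is modeled on the treatment of families of quandles in \cite{IIJO2013}.

\begin{theorem}[{\cite[Theorem 5.5]{Che2016}}]
Up to isomorphism, $IndQ_K$ is a virtual knot invariant.
\end{theorem}
\begin{proof}
For an indexed quandle $X$, the operation $(a,p)*(b,q)=(a*_{p-q}b,\,p)$ makes $X\times\Z$ an ordinary quandle. Indeed, idempotence and invertibility are immediate, and distributivity for $(a,p),(b,q),(c,s)$ is the last axiom with $i=p-q$ and $j=p-s$.

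The presentation of $IndQ_K$ depends only on the Gauss diagram, so let $K,K',B,h$ be as in Lemma \ref{lem:move}. The relations outside $B$ agree. Inside $B$, replace each color $a$ on a strand $\alpha$ by $(a,h(\alpha))$. By the lemma, this identifies indexed colorings by $X$ with ordinary colorings by $X\times\Z$ whose second coordinate is $h$. The second coordinate of any coloring is constant along each strand, so this last condition can be read on the boundary. Hence each $X$-coloring of $K$ agrees outside $B$ with a unique $X$-coloring of $K'$, and conversely. By uniqueness, the resulting bijection $\operatorname{Hom}(IndQ_K,X)\to\operatorname{Hom}(IndQ_{K'},X)$ is natural in $X$. The Yoneda lemma gives $IndQ_K\cong IndQ_{K'}$.
\end{proof}

\end{document}
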